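\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\var}{{\mathrm{Var}}}
\newcommand{\dir}{\mathcal{E}}

\title{A one-step approach to quasi-units in Zhang's sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Zhang's sandpile model, random amounts of energy are added at random sites, and a site whose energy reaches 1 shares all of it among its neighbors. Fey-den Boer, Meester, Quant and Redig proved that on a line of $N$ sites, with additions uniform on $[a,b]\subset[\frac12,1]$, the stationary energy of each site concentrates at $(a+b)/2$ as $N\to\infty$.

We give a short, self-contained proof of this theorem. An avalanche is a rectangular array of pairwise averages, and the concentration follows from the balance of a sum of squares over a single time step. The argument also gives a rate, and shows that all nonempty sites concentrate simultaneously.
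\end{abstract}

\section{Introduction and main results}

Sandpiles were proposed by Bak, Tang and Wiesenfeld \cite{btw} as examples of self-organized criticality. In the best understood of them, the abelian sandpile model \cite{dhar}, the heights are integers. Zhang \cite{zhang} considered real heights, called energies. Random amounts are added at random sites, and a site that reaches a threshold passes everything it holds to its neighbors. His simulations showed that the energies in a large system nevertheless cluster around a few values, which he named quasi-units.

Fey-den Boer, Meester, Quant and Redig \cite[Theorem 5.5]{fmqr} proved this in dimension one, for threshold 1 and additions uniform on $[a,b]\subset[\frac12,1]$. They showed that along any sequence of sites, as the number $N$ of sites grows, the stationary mean tends to $m=(a+b)/2$ and the variance tends to zero. Their proof writes the energy of a site as a combination of all past additions and follows the coefficients through time. It needs a wave-by-wave monotonicity analysis, a classification of later avalanches as good, neutral or bad, and separate estimates for recent and old additions. We know of no other rigorous proof.

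Fey, Liu and Meester \cite{flm} later established uniqueness of the stationary distribution for all $0\le a<b\le1$. Sadhu and Dhar \cite{sd} explained the quasi-units as a competition between the noise of the additions and the smoothing by topplings. By a non-rigorous analysis of the random walk of a marked grain, they predicted a variance of order $1/N$ in the bulk.

In this paper we express that competition as an identity for one step of the stationary process. Consider the sum of $(\eta_j-m)^2$ over the nonempty sites, where $\eta_j$ is the energy at $j$. A new addition is spread out binomially by its own avalanche, so on average it contributes only $O(N^{-1/2})$ to this sum. By stationarity, the avalanche removes equally little on average. But the topplings form a two-dimensional grid, and the amount removed is a sum of squared differences on that grid. In two dimensions such a sum controls the maximum up to a logarithm. The outcome is our main result, Theorem \ref{main}:
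$$
\expec\max_{j:\,\eta_j>0}|\eta_j-m| = O\bigl(N^{-1/4}(\log N)^{3/2}\bigr).
$$
This contains the theorem of \cite{fmqr}, boundary sites included. It does not reach the rate predicted in \cite{sd}.

Section \ref{model} defines the model. Section \ref{prelim} describes the stationary configurations and their avalanches, and proves the inequality for grids. Section \ref{results} treats uniqueness and then the quasi-units. Several ingredients are classical or appear in \cite{fmqr}. We credit them where they occur, and include their proofs.

\section{Model definition}
\label{model}

Throughout, $N\ge2$ and $\frac12\le a<b\le1$. The $(N,[a,b])$-model is a Markov chain $\eta(t)$ on $[0,1)^N$. At time $t$ an amount $U_t$, uniform on $[a,b]$, is added at a site $X_t$, uniform on $\{1,\ldots,N\}$. All these choices are independent. We ignore the null event that some $U_t$ equals 1, and put
$$
m=\expec U_t,\qquad \sigma^2=\var(U_t),\qquad L=\lceil\log_2N\rceil.
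$$

A site with energy at least 1 is {\em unstable}. It {\em topples} by sending half of its energy to each neighbor and keeping nothing. Energy sent to $0$ or $N+1$ is lost. After each addition, unstable sites topple one at a time until none is left, and the result is $\eta(t)$. This sequence of topplings, the {\em avalanche}, is finite because each toppling lowers $\sum_j j(N+1-j)\eta_j$ by at least 1.

The order of the topplings does not affect the result \cite[Proposition 2.1]{fmqr}. We do not rely on this: fix any rule for choosing the next unstable site. The stationary distribution constructed below is the same for every rule.

\section{Preliminaries}
\label{prelim}

The three subsections concern the support of a stationary distribution, the structure of an avalanche, and functions on a rectangle.

\subsection{Regular configurations}

As in \cite{fmqr}, a site is {\em empty} if its energy is 0 and {\em full} if its energy lies in $[\frac12,1)$. A configuration is {\em regular} if at most one site is empty and all others are full. The next fact is part of \cite[Proposition 3.5]{fmqr}. We prove it by comparing last topplings, a standard device in chip-firing \cite{bls}.

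\begin{lemma}\label{regular}
Every stationary distribution is supported on regular configurations.
\end{lemma}

\begin{proof}
Every amount that a site receives, by addition or from a neighbor, is at least $\frac12$. A site that has had two additions has therefore toppled, so the probability that all sites have toppled by time $t$ tends to 1. It suffices to show that $\eta(t)$ is then regular.

Each site is stable, so it has received at most one amount since its last toppling, and is accordingly empty or full. In each of the $N-1$ pairs of neighbors, the site whose last toppling came first has since received an amount from the other. Hence at least $N-1$ sites are full.
\end{proof}

The {\em hole} $h$ of a regular configuration is its empty site, with $h=0$ if there is none. A {\em block} is a maximal interval of full sites. There are at most two blocks, and each contains site $1$ or site $N$.

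\subsection{Avalanches as arrays of averages}

Add $u\in[\frac12,1)$ to a regular configuration $\eta$ at a site $x$ of the block $\{l+1,\ldots,r-1\}$. Put
$$
\alpha=x-l,\qquad\beta=r-x,\qquad R=\{0,\ldots,\alpha-1\}\times\{0,\ldots,\beta-1\}.
$$
The points of $R$ are {\em cells}. An {\em arrow} is a directed edge $(i,k)\to(i+1,k)$ or $(i,k)\to(i,k+1)$ of $\mathbb{Z}^2$ with at least one end in $R$. We say that the point $(i,k)$, and any arrow with head $(i,k)$, lies {\em over} the site $x-i+k$.

The arrows entering $R$ are the {\em inputs}. Two lie over $x$, and one over each other site of the block. The arrows leaving $R$ are the {\em outputs}. One lies over each of $l,\ldots,r$, except for $l+r-x$.

Label the inputs over $x$ by $\eta_x$ and $u$, and the input over $j\ne x$ by $\eta_j$. Recursively, let $w(c)$ be the average of the two labels entering the cell $c$, and give both arrows leaving $c$ the label $w(c)$. Here is the array for $N=4$, $h=0$ and $x=2$. Each cell shows the site it lies over, and $\eta'$ is the new configuration.
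$$
\begin{array}{ccccccccc}
 & & \eta_2 & & \eta_3 & & \eta_4 & & \\
 & & \downarrow & & \downarrow & & \downarrow & & \\
u & \to & \boxed{2} & \to & \boxed{3} & \to & \boxed{4} & \to & \text{lost}\\
 & & \downarrow & & \downarrow & & \downarrow & & \\
\eta_1 & \to & \boxed{1} & \to & \boxed{2} & \to & \boxed{3} & \to & \eta'_4\\
 & & \downarrow & & \downarrow & & \downarrow & & \\
 & & \text{lost} & & \eta'_1 & & \eta'_2 & &
\end{array}
$$
Without the labels, this is the familiar pattern of topplings of the abelian sandpile on a line; see \cite{rs} and \cite[Section 3.1]{fmqr}.

\begin{proposition}\label{array}
For every order of topplings, the avalanche leaves site $l+r-x$ empty, and leaves at each other site of $[l,r]\cap[1,N]$ the label of the output over it. Sites outside $[l,r]$ are unchanged.
\end{proposition}

\begin{proof}
Let $S\subset R$ be closed downwards in the coordinatewise order. Call an arrow {\em active} if it is an input or has its tail in $S$, and its head is not in $S$. We show by induction that at each stage of the avalanche, for some such $S$, each site of $[l,r]\cap[1,N]$ holds the sum of the active labels over it. Initially this holds with $S=\emptyset$.

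Active arrows over the same site have the same head. Otherwise two of them have heads $c$ and $c+(s,s)$ with $s\ge1$. The tail of the second is at least $c\ge(0,0)$, so this arrow is not an input and its tail is in $S$. Then $c\in S$, a contradiction.

All labels lie in $[\frac12,1)$. So a site is unstable exactly when two active arrows lie over it, that is, when a minimal cell $c$ of $R\setminus S$ lies over it. Toppling that site replaces the two labels entering $c$ by the two leaving $c$, which amounts to adding $c$ to $S$. The avalanche thus ends exactly when $S=R$, and then the active arrows are the outputs.
\end{proof}

We record three consequences. First, the new hole is $h-x$ modulo $N+1$, also when $x=h$. The hole therefore jumps to a uniformly chosen different value at each step, and in stationarity it is uniform on $\{0,\ldots,N\}$.

Second, the array accepts arbitrary real labels and acts linearly on them. Thus one step has the form
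\begin{equation}\label{linear}
\eta'=F\eta+up,
\end{equation}
where the linear map $F$, defined on vectors that vanish at the hole, and the vector $p$ depend only on $h$ and $x$. If $x=h$, then $F$ is the identity and $p$ is the unit vector at $x$. In all cases each nonzero entry of $\eta'$ is a convex combination of $u$ and the nonzero entries of $\eta$.

Third, for $x\ne h$ we obtain $p$ by taking $u=1$ and all other inputs 0. Pascal's rule then gives
\begin{equation}\label{pascal}
w(i,k)=\binom{i+k}{i}2^{-(i+k+1)},\qquad\text{so that}\qquad 2^{-N}\le w(i,k)\le\frac1{2\sqrt{i+k+1}}.
\end{equation}
Here we used $i+k+1\le\alpha+\beta-1\le N$ and the standard bound $\binom ni\le2^n/\sqrt{n+1}$.

\subsection{Oscillation of a function on a rectangle}

The following is a crude form of the classical discrete Sobolev inequality in the plane, or equivalently of the logarithmic bound on the effective resistance of a square grid (compare \cite[Chapter 9]{lp}). The proof imitates the Courant--Lebesgue lemma, by choosing a good row and column on each scale.

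\begin{lemma}\label{sobolev}
Let $w$ be a real function on an $\alpha\times\beta$ rectangle $R$ of cells, where $\alpha,\beta\le2^L$ and $\frac12\le\alpha/\beta\le2$. Let $\dir$ be the sum of $(w(c)-w(c'))^2$ over unordered pairs of adjacent cells. Then
$$
\max w-\min w\le8L\sqrt{\dir}.
$$
\end{lemma}

\begin{proof}
The {\em cost} of a row or column of $R$ is the part of $\dir$ that comes from pairs within it. For each subrectangle $Q$, choose a cheapest row and a cheapest column among those that meet $Q$, and let $z(Q)\in Q$ be their intersection.

Given a cell $c$, take rectangles $R=Q_0\supset\cdots\supset Q_L=\{c\}$, where $Q_n$ has sides $\lceil2^{-n}\alpha\rceil$ and $\lceil2^{-n}\beta\rceil$. If $s$ is the longer side of $Q_n$, then all sides of $Q_n$ and $Q_{n+1}$ are at least $s/4$. Their chosen rows and columns therefore cost at most $4\dir/s$ each.

Walk from $z(Q_n)$ to $z(Q_{n+1})$, first along the chosen row of $Q_n$ and then along the chosen column of $Q_{n+1}$. Each leg has at most $s$ steps, so by Cauchy--Schwarz it changes $w$ by at most $\sqrt{s\cdot4\dir/s}=2\sqrt{\dir}$. Summing over $n$ gives $|w(c)-w(z(R))|\le4L\sqrt{\dir}$ for every $c$.
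\end{proof}

\section{The $(N,[a,b])$-model in stationarity}
\label{results}

\subsection{Existence and uniqueness of the stationary distribution}

This subsection only justifies speaking of {\em the} stationary distribution, since the estimates after it apply to any stationary distribution. We use the contraction behind \cite[Theorem 5.1]{fmqr}, together with backward iteration as in \cite{df}.

\begin{proposition}
The $(N,[a,b])$-model has exactly one stationary distribution $\mu_N$.
\end{proposition}

\begin{proof}
Let $(h_t)_{t\in\mathbb{Z}}$ be the stationary hole chain, let $X_t\equiv h_{t-1}-h_t$ modulo $N+1$, and take independent additions $(U_t)_{t\in\mathbb{Z}}$. Start at time $-n$ from any regular configuration with hole $h_{-n}$.

By \eqref{linear}, each nonzero energy at time $t$ is a convex combination of $U_{-n+1},\ldots,U_t$ and the nonzero initial energies. The weight of a given $U_s$ does not change when $n$ increases. The total weight of the initial energies, maximized over the sites, never increases in time. By \eqref{pascal} it is multiplied by at most $1-2^{-N}$ in each step that starts from $h=0$. Almost surely there are infinitely many such steps in the past.

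As $n\to\infty$, the configuration at time $t$ therefore converges to a limit $\eta^*(t)$ that does not depend on the initial energies. Away from the hole, its entries are convex combinations of the $U_s$ with $s\le t$, so they lie in $[\frac12,1)$. The sequence $\eta^*(t)$ is stationary and obeys \eqref{linear}, with $(X_t,U_t)$ independent of $\eta^*(t-1)$. This proves existence.

Any stationary distribution is supported on regular configurations and has a uniform hole. We may thus draw the configuration at time $-n$ from it, conditioned on having hole $h_{-n}$. It is then the law at time 0 for every $n$, and hence it is the law of $\eta^*(0)$.
\end{proof}

\subsection{Emergence of quasi-units}

\begin{theorem}\label{main}
Let $\frac12\le a<b\le1$ and $N\ge2$, and let $\eta$ have distribution $\mu_N$. Then
\begin{equation}\label{rate}
\expec\max_{j:\,\eta_j>0}|\eta_j-m|\le80\,\sigma\,\frac{\lceil\log_2N\rceil^{3/2}}{N^{1/4}}.
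\end{equation}
Consequently, as $N\to\infty$,
\begin{enumerate}
\item $\expec\eta_{j_N}\to m$ and $\var(\eta_{j_N})\to0$ for every sequence $1\le j_N\le N$;
\item $\mu_N$ converges weakly to the point mass at the constant configuration $(m,m,\ldots)$.
\end{enumerate}
\end{theorem}

The proof uses one lemma for each term of \eqref{linear}. In both lemmas the hole $h$ is fixed, and $\|\cdot\|$ is the Euclidean norm. The first says that a new addition is usually spread thinly.

\begin{lemma}\label{gain}
The average of $\|p\|^2$ over $x\in\{1,\ldots,N\}$ is at most $5/\sqrt N$.
\end{lemma}

\begin{proof}
The entries of $p$ are nonnegative. Their sum is at most 1, since each cell preserves the sum of its labels. Hence $\|p\|^2\le\max_jp_j$. For $x=h$ this equals 1. For $x\ne h$, every output leaves a cell with $i=\alpha-1$ or $k=\beta-1$, so \eqref{pascal} gives $\|p\|^2\le\frac12\min(\alpha,\beta)^{-1/2}$. Each value of $\min(\alpha,\beta)$ occurs for at most two sites per block. The sum over $x$ is therefore at most $1+2\sum_{d=1}^Nd^{-1/2}\le5\sqrt N$.
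\end{proof}

The second lemma says that a single large entry forces $F$ to lower the sum of squares. Call a site $x$ of a block {\em central} if $\frac12\le\alpha/\beta\le2$. In a block of $n$ sites this means $\alpha,\beta\ge(n+1)/3$, so the number of central sites is $n+2-2\lceil(n+1)/3\rceil\ge n/3$.

\begin{lemma}\label{loss}
Let $\zeta\in\mathbb{R}^N$ vanish at the hole, and put $D=\|\zeta\|^2-\|F\zeta\|^2$. Then $D\ge0$. If $x$ is central in the block $B$, then
$$
\max_{j\in B}|\zeta_j|\le10L\sqrt D.
$$
\end{lemma}

\begin{proof}
If $x=h$, then $D=0$. Otherwise, label the array using $\zeta$ and $u=0$. A cell $c$ with incoming labels $y_c$ and $y'_c$ satisfies
$$
y_c^2+(y'_c)^2-2w(c)^2=(y_c-w(c))^2+(y'_c-w(c))^2,
$$
the basic identity for averaging processes (see \cite{al}). Sum it over $R$. On the left the arrows between cells cancel, leaving the squared inputs minus the squared outputs. Hence
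\begin{equation}\label{dissipation}
D=\sum_{c\in R}\Bigl[(y_c-w(c))^2+(y'_c-w(c))^2\Bigr]+\sum_{\text{outputs over $0$ or $N+1$}}(\text{label})^2\ \ge\ 0.
\end{equation}

We read three bounds from \eqref{dissipation}. The arrows between cells give $\dir\le D$. For $j\in B$, the input labeled $\zeta_j$ enters a cell $c$ with $|\zeta_j-w(c)|\le\sqrt D$. Since $l=0$ or $r=N+1$, some output is lost, and the cell $c_0$ that it leaves has $|w(c_0)|\le\sqrt D$. For central $x$, Lemma \ref{sobolev} now yields
$$
|\zeta_j|\le|\zeta_j-w(c)|+|w(c)-w(c_0)|+|w(c_0)|\le(8L+2)\sqrt D\le10L\sqrt D.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta$ have distribution $\mu_N$, and let $\eta'$ result from one step, in which $U$ is added at $X$. Put $\zeta_j=\eta_j-m$ at full sites and $\zeta_j=0$ at the hole, and define $\zeta'$ from $\eta'$ in the same way. Convex combinations commute with subtracting $m$, so \eqref{linear} becomes
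$$
\zeta'=F\zeta+(U-m)p.
$$
Here $F\zeta$ and $p$ are functions of $(\eta,X)$, while $U-m$ is independent of $(\eta,X)$ and has mean zero. Thus $\expec\|\zeta'\|^2=\expec\|F\zeta\|^2+\sigma^2\expec\|p\|^2$. By stationarity the left side equals $\expec\|\zeta\|^2$. With Lemma \ref{gain} we obtain the balance
\begin{equation}\label{balance}
\expec D=\sigma^2\,\expec\|p\|^2\le\frac{5\sigma^2}{\sqrt N}.
\end{equation}

Let $M=\max_j|\zeta_j|$, and let $n$ be the size of the leftmost block in which this maximum is attained. Given $\eta$, the site $X$ is central in that block with probability at least $n/(3N)$. By Lemma \ref{loss},
\begin{equation}\label{lower}
\expec(D\mid\eta)\ge\frac n{3N}\cdot\frac{M^2}{100L^2}.
\end{equation}
A block of size $k$ exists only if $h\equiv\pm(k+1)$ modulo $N+1$. Since $h$ is uniform, $\prob(n=k)\le2/(N+1)$, and so $\expec(N/n)\le2\sum_{k=1}^N1/k\le4L$. Cauchy--Schwarz, \eqref{lower} and \eqref{balance} give
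$$
(\expec M)^2\le\expec\Bigl(\frac Nn\Bigr)\,\expec\Bigl(\frac nNM^2\Bigr)\le4L\cdot300L^2\cdot\frac{5\sigma^2}{\sqrt N}=\frac{6000\,\sigma^2L^3}{\sqrt N},
$$
which proves \eqref{rate}.

Finally, each site $j$ is empty with probability $1/(N+1)$, so
$$
\expec|\eta_j-m|\le\expec M+\frac1{N+1}\longrightarrow0
$$
uniformly in $j$. As $|\eta_j-m|\le1$, the left side bounds both $|\expec\eta_j-m|$ and $\var(\eta_j)$. This gives statement 1. It also shows that any fixed finite set of coordinates converges in probability to $(m,\ldots,m)$, which is statement 2.
\end{proof}

\end{document}
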